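# On the Fermionic Frequencies of Arbitrary Classical Strings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Green–Schwarz equations for the fermionic fluctuations around an arbitrary extended closed string in $AdS_5\times S^5$ and $AdS_4\times\mathbb{CP}^3$ in terms of the Lax connection. We prove that the fermionic poles of the algebraic curve are always real and that each of them gives a worldsheet mode. These modes form an orthogonal basis once certain explicit modes at $x=\pm1$ are added. For rigid strings the frequencies follow exactly, with no undetermined shifts. As an application we find the fermionic spectrum of the general multi-spin circular string in both backgrounds.

## 1. Introduction

In this paper we compare two descriptions of the fermionic fluctuations of a classical string. In the worldsheet (WS) approach one solves the Dirac equation that follows from the Green–Schwarz action. In the algebraic curve (AC) approach [2, 3, 4] one postulates that a fermionic excitation is a pole shared by an $AdS$ quasimomentum $\hat p_i$ and a quasimomentum $\tilde p_j$ of the compact space. Its position is fixed by

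$$\hat p_i(x)-\tilde p_j(x)=2\pi\ell ,\qquad \ell\in\mathbb Z .\tag{1.1}$$

The WS frequencies of the $su(2)$ and $sl(2)$ circular strings were computed in [5, 6, 7, 8], and some of them differed from the AC ones by half-integer shifts of the mode numbers. Mikhaylov [1] traced this to the spin structure of the target space. He obtained agreement for these four solutions, up to integer shifts of the mode numbers and constant shifts of the frequencies.

Later WS computations have also treated one solution at a time, for example folded and pulsating strings [9] and circular strings on orbifolds [10]. The fluctuation operators become coupled already for the two-spin folded string [11]. For general finite-gap solutions the AC rules were derived by Vicedo [12], but only for bosonic fluctuations inside $\mathbb R\times S^3$. We know of no proof that (1.1) gives all the fermionic modes of a general string and nothing else.

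Here we give such a proof, without assuming that the solution has any symmetry or is of finite-gap type. The rule (1.1) turns out to need two qualifications. All pairs $(i,j)$ must be used, including those absent from the usual list of physical polarizations. There can also be modes located exactly at $x=\pm1$. Both effects occur already for the $su(2)$ circular string.

The idea is that the conserved norm of the Green–Schwarz fermions is positive. From the Killing spinors we build an operator which is self-adjoint in this norm and whose eigenvalue is $x+1/x$. Its eigenvalue equation is the Lax equation, so completeness follows from the spectral theorem. Killing spinors are defined globally, and so the spin structure found in [1] is built in.

Some of the ingredients are familiar. Linearized solutions made of Lax eigenfunctions, and the associated recursion operators, are standard in soliton theory [13]. A bihamiltonian structure of the superstring on a light ray was found in [14]. The Wronskian argument of section 3.1 is the usual one for linear Hamiltonian systems [15].

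Section 2 fixes the notation, and section 3 states and proves the main result. Sections 4 and 5 apply it to circular strings in $AdS_5\times S^5$ and $AdS_4\times\mathbb{CP}^3$. We conclude in section 6. The modes at $x=\pm1$ are found in the Appendix.

## 2. Killing spinors and the Lax connection

The fermion $\theta=(\theta^1,\theta^2)$ is a pair of Majorana–Weyl spinors. It is a section of the spin bundle $\mathbb S=\mathbb S_1\oplus\mathbb S_2$ of the target space, pulled back to the cylinder. We keep all 32 components, and put $\Sigma=\mathrm{diag}(1,-1)$ in this decomposition.

For a vector $v$ let $\gamma(v)=C\Gamma_Av^A$. In the Majorana representation this is a real symmetric matrix commuting with $\Sigma$. It is positive definite for future timelike $v$. For future null $v$ it is non-negative, of rank $8+8$.

In both backgrounds the Killing spinor derivative has the form

$$\mathcal D_v=\nabla_v+\mathcal F\gamma(v),\qquad \mathcal F=\begin{pmatrix}0&F\\-F^T&0\end{pmatrix},\qquad \nabla\mathcal F=0 ,\tag{2.1}$$

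with real $F$ [16, 17, 18]. In $AdS_5\times S^5$ one has $F\propto\Gamma_{01234}C^{-1}$. In $AdS_4\times\mathbb{CP}^3$ one has $\mathcal F\propto\mathcal P_{24}\Gamma_{0123}C^{-1}$, where $\mathcal P_{24}$ projects on the unbroken supersymmetries (see eqs. (2.5) and (2.15) of [17]).

The bundle $K=\mathrm{im}\,\mathcal F=K_1\oplus K_2$ is spanned by $N$ globally defined Killing spinors, with $N=32$ and $N=24$ respectively. We collect them in a real $32\times N$ matrix $\Xi$, so that $\mathcal D\Xi=0$. Since $\mathcal F$ is antisymmetric with image $K$, we can write

$$\mathcal F=\Xi f\,\Xi^T\tag{2.2}$$

with $f$ real, antisymmetric and invertible. Differentiating this gives $0=-\mathcal F\gamma\mathcal F+\Xi\,df\,\Xi^T+\mathcal F\gamma\mathcal F$. Hence $f$ is constant.

Let $X(\tau,\sigma)$ be a smooth closed string in conformal gauge, with $\sigma\sim\sigma+2\pi$ and $\partial_\pm=\frac12(\partial_\tau\pm\partial_\sigma)$. The null vectors $\partial_\pm X$ are taken to be non-zero and future directed. We call the string *extended* if they are not parallel at some point, and we choose the slice $\tau=0$ through that point. This allows folds and cusps, and excludes only worldsheets with identically vanishing induced metric, such as the BMN geodesic.

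Write $\gamma_\pm=\gamma(\partial_\pm X)$. The bosonic equations give $\nabla_\mp\gamma_\pm=0$, and the fermionic equations are

$$\gamma_+\left(\nabla_-\theta^1+F\gamma_-\theta^2\right)=0,\qquad \gamma_-\left(\nabla_+\theta^2-F^T\gamma_+\theta^1\right)=0 .\tag{2.3}$$

They involve $\theta$ only through the $\kappa$-invariant combination

$$Q\theta=(\gamma_+\theta^1,\ \gamma_-\theta^2),$$

and form a first-order hyperbolic system for its 16 components. The mode functions are complex commuting solutions. For two of them (2.3) implies

$$\partial_-(\chi^{1\dagger}\gamma_+\theta^1)+\partial_+(\chi^{2\dagger}\gamma_-\theta^2)=0 .$$

Therefore the product

$$\langle\chi,\theta\rangle=\oint d\sigma\,\chi^\dagger Q\,\theta\tag{2.4}$$

is conserved. It is non-negative, and its null vectors are exactly the $\kappa$-transformations. We denote by $\mathcal H$ the resulting Hilbert space of solutions modulo $\kappa$-symmetry, and identify it with the space of data at $\tau=0$.

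Now introduce the spectral parameter,

$$z=\frac{x+1}{x-1},\qquad u=x+\frac1x,\qquad z^2=\frac{u+2}{u-2},$$

and the following connection on $K$:

$$\mathcal D^z_\pm=\nabla_\pm+z^{\pm1}\mathcal F\gamma_\pm .\tag{2.5}$$

Its curvature does not depend on $z$, because $\nabla_\mp\gamma_\pm=0$. The curvature vanishes at $z=1$, so the connection is flat for all $z$. Conjugation by $\Sigma$ sends $z$ to $-z$, that is $x$ to $1/x$.

This is the usual Lax connection [19]. To see it, take a periodic coset representative $g(\tau,\sigma)$ in the simply connected isometry group, and write a section of $K$ as $\Xi\, g\Psi$. On $\Psi$ the derivative $\mathcal D$ acts as $d+g^{-1}dg=d+J^{(0)}+J^{(2)}$. The Levi-Civita connection of a symmetric space acts as $d+J^{(0)}$. Thus (2.5) is $\partial_\pm+L_\pm$, where

$$L_\pm=J^{(0)}_\pm+z^{\pm1}J^{(2)}_\pm$$

is taken in the representation carried by the Killing spinors. This representation is $(\mathbf 4,\bar{\mathbf 4})\oplus(\bar{\mathbf 4},\mathbf 4)$ for $AdS_5\times S^5$ and $(\mathbf 4,\mathbf 6)$ for $AdS_4\times\mathbb{CP}^3$.

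The quasimomenta are defined by the eigenvalues $e^{i\hat p_i}$, $e^{i\tilde p_j}$ of the monodromy $\Omega(x)$ of $L$ in the $4|4$ or $4|6$ dimensional representation. The monodromy $M(x)$ of (2.5) therefore has the eigenvalues $e^{\pm i(\hat p_i-\tilde p_j)}$ in the first case and $e^{i(\hat p_i-\tilde p_j)}$ in the second. So (1.1) holds for some pair $(i,j)$ precisely at the zeros of

$$\Delta(x)=\det\,(M(x)-1).\tag{2.6}$$

## 3. Fermionic modes and the algebraic curve

Let $V_x\cong\ker(M(x)-1)$ be the space of periodic solutions of $\mathcal D^z\epsilon=0$. For $\epsilon\in V_x$ define

$$\theta_\epsilon=(z\,\epsilon^1,\ \epsilon^2).\tag{3.1}$$

Two of the Lax equations read

$$\nabla_-\epsilon^1+z^{-1}F\gamma_-\epsilon^2=0,\qquad \nabla_+\epsilon^2-zF^T\gamma_+\epsilon^1=0 .$$

They say that both brackets in (2.3) vanish on $\theta_\epsilon$. Thus (3.1) maps $V_x$ onto a subspace $\mathcal H_x\subset\mathcal H$, and $\mathcal H_{1/x}=\mathcal H_x$. The space $\mathcal H_\infty$ consists of the Killing spinors, which are the Goldstone modes of supersymmetry.

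Our main result is that the following holds for every extended closed string in either background.

**(A)** If $x$ is not real, then $\mathrm{Im}\,(\hat p_i(x)-\tilde p_j(x))\neq0$ for all $i,j$. In particular all solutions of (1.1) are real.

**(B)** For real $x\ne\pm1$, including $x=\infty$, the map (3.1) is injective modulo $\kappa$-symmetry. The dimension of $\mathcal H_x$ equals the order of the zero of $\Delta$ at $x$.

**(C)** There is an orthogonal decomposition

$$\mathcal H=\mathcal H_\infty\ \oplus\bigoplus_{\substack{1<|x|<\infty\\ \Delta(x)=0}}\mathcal H_x\ \oplus\ \mathcal H_{1}\oplus\mathcal H_{-1}.\tag{3.2}$$

**(D)** The spaces $\mathcal H_{\pm1}$ consist of the periodic initial data that satisfy, up to $\kappa$-symmetry,

$$\begin{aligned}\mathcal H_1:&\quad \theta^2\in K_2,\quad\gamma_+\theta^2=0,\quad\nabla_\sigma\theta^2=F^T\gamma_+\theta^1,\\ \mathcal H_{-1}:&\quad \theta^1\in K_1,\quad\gamma_-\theta^1=0,\quad\nabla_\sigma\theta^1=F\gamma_-\theta^2 .\end{aligned}\tag{3.3}$$

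Suppose that the component of $\partial_\pm X$ along the compact space vanishes nowhere. Then $\mathcal H_{\pm1}$ is isomorphic to the space of fixed vectors of a holonomy matrix, of size 8 for $AdS_5\times S^5$ and of size 4 for $AdS_4\times\mathbb{CP}^3$.

We prove (A)–(C) in this section and (D) in the Appendix.

### 3.1 Reality of the poles

Define a Wronskian on the fibres of $K$ by

$$[\chi,\mathcal F\alpha]=\chi^\dagger\alpha,\qquad\text{or equivalently}\qquad[\mathcal F\alpha,\chi]=-\alpha^\dagger\chi .\tag{3.4}$$

It is well defined and non-degenerate, because $K$ is the annihilator of $\ker\mathcal F$. It is preserved by $\nabla$.

On the slice $\tau=0$ the Lax equation is $\nabla_\sigma\epsilon=-\mathcal F(z\gamma_+-z^{-1}\gamma_-)\epsilon$. If $\chi$ solves the same equation with parameter $z'$, then

$$\partial_\sigma[\chi,\epsilon]=(\bar z'-z)\ \chi^\dagger\Big(\gamma_++\frac{\gamma_-}{\bar z'z}\Big)\epsilon .\tag{3.5}$$

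Suppose that $M(x)$ has an eigenvalue of modulus one, and let $\chi=\epsilon$ be the corresponding solution. Then $[\epsilon,\epsilon]$ is periodic, and so

$$(\bar z-z)\oint d\sigma\,\epsilon^\dagger\left(\gamma_++|z|^{-2}\gamma_-\right)\epsilon=0 .$$

The integrand is non-negative. It is strictly positive where $\partial_+X$ and $\partial_-X$ are not parallel, since there $\partial_+X+|z|^{-2}\partial_-X$ is timelike, while $\epsilon$ vanishes nowhere. Hence $z$ is real. This proves (A).

### 3.2 Multiplicities

Let $z$ be real and let $\epsilon\in V_x$ be non-zero. Integrating (3.5) with $\chi=\Sigma\epsilon$ and $z'=-z$ gives

$$\oint d\sigma\left(z^2\epsilon^{1\dagger}\gamma_+\epsilon^1+\epsilon^{2\dagger}\gamma_-\epsilon^2\right)=\oint d\sigma\left(z^2\epsilon^{2\dagger}\gamma_+\epsilon^2+\epsilon^{1\dagger}\gamma_-\epsilon^1\right).$$

The left side is $\langle\theta_\epsilon,\theta_\epsilon\rangle$. Averaging the two sides we find

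$$\langle\theta_\epsilon,\theta_\epsilon\rangle=\frac12\oint d\sigma\,\epsilon^\dagger(z^2\gamma_++\gamma_-)\epsilon>0 .\tag{3.6}$$

So $\theta_\epsilon$ is never a $\kappa$-transformation.

Next let $x_0$ be a zero of $\Delta$, let $d=\dim V_{x_0}$, and take $\chi\in V_{x_0}$. Let $\epsilon$ solve the Lax equation at a nearby $z$, with an arbitrary fixed initial value $\epsilon_0$. By (3.5),

$$[\chi(0),(M-1)\epsilon_0]=(z_0-z)\int_0^{2\pi}d\sigma\,\chi^\dagger\Big(\gamma_++\frac{\gamma_-}{z_0z}\Big)\epsilon .\tag{3.7}$$

At $z=z_0$ this shows that the $d$ independent functionals $[\chi(0),\cdot\,]$ annihilate the image of $M-1$. They are therefore coordinates on its cokernel. For $\epsilon_0$ in the kernel, the integral in (3.7) is a positive definite form at $z=z_0$. Hence $\partial_zM$ maps the kernel isomorphically onto the cokernel.

In bases adapted to the kernel and the image we thus have, with $\delta=z-z_0$,

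$$M-1=\begin{pmatrix}\delta\, M_1+O(\delta^2)&O(\delta)\\O(\delta)&M_2+O(\delta)\end{pmatrix},$$

where $M_1$ and $M_2$ are invertible and $M_1$ has size $d$. The determinant vanishes to order exactly $d$. This proves (B).

### 3.3 Completeness

Let $T:L^2(S^1,\mathbb C^N)\to\mathcal H$ be the bounded map $c\mapsto\Xi c$. Its adjoint $T^*\theta=\Xi^TQ\theta$ is the density of the supercharges. Let $\mathcal H'$ be the orthogonal complement of $\mathcal H_\infty$, and let $P$ be the projector on it. A mode lies in $\mathcal H'$ when its supercharges $\oint T^*\theta$ vanish.

For a given $\theta$ consider the equation

$$\mathcal D_\sigma\eta=-4\,\mathcal FQ\theta\tag{3.8}$$

for a section $\eta=\Xi c$ of $K$. By (2.2) it reads $\partial_\sigma c=-4fT^*\theta$. It has a periodic solution exactly when $\theta\in\mathcal H'$, and the solution is unique up to a Killing spinor. We can therefore define an operator on $\mathcal H'$ by

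$$U\theta=P\,(2\Sigma\theta+\eta),\qquad\text{that is}\qquad U=P\left(2\Sigma-4\,Tf\partial_\sigma^{-1}T^*\right)P .\tag{3.9}$$

Here $\partial_\sigma^{-1}$ is set to zero on constants.

The operator $\partial_\sigma^{-1}$ is compact and anti-Hermitian, and it commutes with the constant anti-Hermitian matrix $f$. So the second term in $U$ is compact and self-adjoint. The operator $\Sigma$ is self-adjoint with $\Sigma^2=1$, and $1-P$ has finite rank. It follows that $U$ is bounded and self-adjoint, and that $U^2-4$ is compact.

By the spectral theorem for compact operators, $\mathcal H'$ is the orthogonal sum of the eigenspaces of $U^2$. On each of them $U$ is self-adjoint with constant square, and hence diagonalizable. Thus $\mathcal H'$ is the orthogonal sum of the eigenspaces of $U$.

It remains to identify these eigenspaces. The projection in (3.9) can be absorbed into the integration constant of $\eta$. So $\theta$ belongs to $\mathcal H'$ and obeys $U\theta=u\theta$ if and only if there is a periodic section $\eta$ of $K$ with

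$$\mathcal D_\sigma\eta+4\mathcal FQ\theta=0,\qquad Q\eta=Q\,(u-2\Sigma)\theta .\tag{3.10}$$

Let $u\neq\pm2$. The second equation allows us to fix the $\kappa$-symmetry by $\theta=(u-2\Sigma)^{-1}\eta$. Then $\theta$ is a section of $K$, and we can write

$$\theta=(z\epsilon^1,\epsilon^2),\qquad\eta=(u+2)\,(z^{-1}\epsilon^1,\epsilon^2).$$

Using $4/(u+2)=1-z^{-2}$ we obtain

$$\frac{\mathcal D_\sigma\eta+4\mathcal FQ\theta}{u+2}=\begin{pmatrix}z^{-1}\nabla_\sigma\epsilon^1+F(\gamma_+-z^{-2}\gamma_-)\epsilon^2\\ \nabla_\sigma\epsilon^2-F^T(z\gamma_+-z^{-1}\gamma_-)\epsilon^1\end{pmatrix}=\begin{pmatrix}z^{-1}&0\\0&1\end{pmatrix}\mathcal D^z_\sigma\epsilon .\tag{3.11}$$

The eigenvalue problem is therefore equivalent to the periodic Lax equation on the slice. Its solutions are smooth, and by flatness they extend to elements of $V_x$. We conclude that

$$\ker(U-u)=\mathcal H_x,\qquad u=x+1/x\ne\pm2 .$$

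By (A) only real $x$ occur, so $|u|>2$. Each such $u$ corresponds to one $x$ with $|x|>1$. Defining $\mathcal H_{\pm1}=\ker(U\mp2)$, we arrive at (3.2). This proves (C).

The spin structure entered through the periodicity of $\Xi$. If $\theta$ is given the opposite periodicity, then $c$ is antiperiodic and $\partial_\sigma$ is invertible. The same argument with $P=1$ then leads to (1.1) with $\ell\in\mathbb Z+\frac12$. This is the discrepancy studied in [1], now for an arbitrary string.

### 3.4 Frequencies

Frequencies are defined when the string is rigid,

$$X(\tau,\sigma)=e^{\tau H}X_0(\sigma-v\tau),$$

where $H$ generates an isometry. This class includes circular, folded and spiky strings.

In the frame $g=e^{\tau H}g_0(\sigma-v\tau)$ the Lax connection is invariant under $\xi=\partial_\tau+v\partial_\sigma$. Hence $-(L_\tau+vL_\sigma)$ commutes with $\Omega(x)$. We denote their joint eigenvalues by $(iq_k,e^{ip_k})$. The $q_k$ play the role of the quasi-energies of [12].

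On flat sections $\xi$ acts as $-(L_\tau+vL_\sigma)$, and it commutes with the map (3.1). Therefore the frequencies on $\mathcal H_x$, defined by $\xi\theta=i\omega\theta$, are

$$\omega=\pm\big(\hat q_i(x)-\tilde q_j(x)\big),\tag{3.12}$$

where $(i,j)$ runs over the pairs that satisfy (1.1) at $x$. The two signs belong to complex conjugate modes.

In [2] the energy of an excitation is defined differently, through the response $\delta p_k$ of the curve to the added poles. Let us show that the two definitions agree. We take a rigid string in $AdS_5\times S^5$ for which $\partial_\pm X$ have non-vanishing components along the sphere. The functions $\delta p_k$ are specified in [2, 3] by the following properties.

1. They are permuted across the cuts in the same way as the $p_k$, and have at most inverse square root singularities at the branch points.
2. They obey the same $x\to1/x$ symmetry as the $p_k$.
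3. They have simple poles at $x=\pm1$, with equal residues on the sheets $\hat k$ and $\tilde k$.
4. An excitation $(i,j)$ at $x_*$ adds poles with residue $\alpha=\frac{4\pi}{\sqrt\lambda}\frac{x_*^2}{x_*^2-1}$ on sheet $i$ and $-\alpha$ on sheet $j$. The signs are reversed on the sphere sheets.
5. Their $1/x$ asymptotics gives the change of the global charges.

Consider the function

$$\Phi=\sum_k\left(\hat q_k\,\delta\hat p_k-\tilde q_k\,\delta\tilde p_k\right).$$

The $q_k$ are permuted together with the $p_k$ and are bounded at the branch points, so $\Phi$ is rational in $x$. Under $x\to1/x$ both $q_k$ and $\delta p_k$ change sign and undergo the same permutation, so $\Phi$ is rational in $u$.

At $x=\pm1$ the residues of $\hat q_k$ and $\tilde q_k$ coincide by the Virasoro constraints, and the double poles of $\Phi$ cancel. A function of $u$ cannot have a simple pole at $x=\pm1$, so $\Phi$ is regular there. It also vanishes at infinity. Hence

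$$\Phi=\frac{4\pi}{\sqrt\lambda}\sum_{\rm excitations}\frac{q_i(x_*)-q_j(x_*)}{u-u_*}.\tag{3.13}$$

At large $x$ the $iq_k$ tend to the eigenvalues of $-H$, while the $ip_k$ behave as the eigenvalues of $-\frac2x\oint gJ^{(2)}_\tau g^{-1}$. The supertrace restricts to the target space metric. Therefore $\Phi\simeq\frac{4\pi}{\sqrt\lambda\,x}\,\delta I_H$, where

$$I_H=-\frac{\sqrt\lambda}{2\pi}\oint d\sigma\,H\cdot\partial_\tau X$$

is the Noether charge of $H$. Comparing with (3.13) we get

$$\delta I_H=\sum_{\rm excitations}\big(q_i(x_*)-q_j(x_*)\big).\tag{3.14}$$

So each fermionic pole changes $I_H$ by exactly the WS frequency (3.12), with no additive constant.

## 4. Circular strings in $AdS_5\times S^5$

### 4.1 The general circular string

The general solution [20] rotates in six planes with the phases $w_a\tau+m_a\sigma$. We use $a=0,1,2$ for $AdS_5$, with $(w_0,m_0)=(\kappa,0)$, and $a=3,4,5$ for $S^5$.

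Let $r_a^2$ be the squared radii, taken with a minus sign for $a=1,2$. Then $\sum r_a^2=1$ in each factor, and the two factors can be treated by the same algebra. The equations of motion require $w_a^2-m_a^2=\nu^2$ in all planes with $r_a\neq0$, with one constant $\nu$ for each factor. We take $\nu\ne0$; the case $\nu=0$ follows by continuity. The quasimomenta of these strings were computed in App. A of [2]. Here we also need the quasi-energies.

We use the frame that rotates with all six phases. It agrees with the vielbein of the angular coordinates up to a constant rotation. Planes with $r_a=0$ decouple, so consider the remaining planes of one factor. In the vector representation $gJ^{(2)}g^{-1}=dX\,X^T-X\,dX^T$. Separating the real and imaginary parts of the embedding coordinates, we find

$$L_\pm=\begin{pmatrix}0&-A_\pm^T\\A_\pm&0\end{pmatrix},\qquad A_\pm=d_\pm\left(1+(z-1)\,rr^T\right)^{\pm1},\qquad d_\pm=\tfrac12\,\mathrm{diag}(w_a\pm m_a).\tag{4.1}$$

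Since $d_+d_-=\nu^2/4$, we have $L_+L_-=-\nu^2/4$. It is thus enough to diagonalize $L_+$.

Put $b_a=w_a+m_a$. The eigenvalues of $2L_+$ are $\pm iB_a$, where $B_a^2$ are the eigenvalues of

$$4\,(A_+A_+^T)_{ac}=b_a^2\,\delta_{ac}+(z^2-1)\,r_ab_a\,r_cb_c .$$

This is a rank one perturbation of a diagonal matrix. Using $z^2-1=4/(u-2)$, we find that the $B_a$ are determined by

$$x+\frac1x=2\sum_ar_a^2\,\frac{B^2+b_a^2}{B^2-b_a^2},\qquad\prod_aB_a=z\prod_ab_a .\tag{4.2}$$

The first equation is to be multiplied by $\prod_a(B^2-b_a^2)$, and is then at most cubic in $B^2$. The second one is the Pfaffian of $2L_+$. It fixes the signs of the $B_a$ up to an even number of changes. Define

$$w_a(x)=\frac12\Big(B_a+\frac{\nu^2}{B_a}\Big),\qquad m_a(x)=\frac12\Big(B_a-\frac{\nu^2}{B_a}\Big).\tag{4.3}$$

For the planes with $r_a=0$ set $w_a(x)=w_a$ and $m_a(x)=m_a$.

The Killing spinors have the 32 weights $\frac12(s_0,\dots,s_5)$, where $s_a=\pm1$ and the product of the signs is fixed by the orientation. By section 3, the modes outside $\mathcal H_{\pm1}$ are spanned by the plane waves $e^{i(\omega\tau+n\sigma)}$ with

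$$\omega=\frac12\sum_as_aw_a(x),\qquad n=\frac12\sum_as_am_a(x),\qquad x\ \text{real},\quad 1<|x|\le\infty .\tag{4.4}$$

After one turn in $\sigma$ the frame has rotated by $2\pi m_a$ in the plane $a$. This rotation acts on spinors as $(-1)^{\sum m_a}$. Hence the allowed values of $x$ are those for which

$$n\in\mathbb Z+\frac12\sum_am_a .\tag{4.5}$$

Equations (4.2)–(4.5) give the fermionic spectrum for arbitrary values of the five spins $J_1,\dots,J_5$.

They also fix the shifts left open in [1]. The AC quasimomenta are normalized to vanish at infinity, and $I_H=\kappa E-\sum_{a\ge1}w_aJ_a$. So the AC mode number and energy of an excitation are

$$\ell=n-\frac12\sum_as_am_a,\qquad \kappa\,\delta E=\omega+\sum_{a\geq1}w_a\,\delta J_a .\tag{4.6}$$

### 4.2 The $su(2)$ circular string

Here $r_3^2=r_4^2=\frac12$, $w_3=w_4=w$, $m_3=-m_4=m>0$ and $\kappa^2=w^2+m^2$. We set $w_a=m_a=0$ in the three empty planes. By (4.5), $n$ is an integer.

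Let $R(x)=\sqrt{w^2+m^2x^2}$. The solution of (4.2) is

$$B_0=\kappa z,\qquad B_3+B_4=\frac{2xR(1/x)}{x-1},\qquad B_3-B_4=\frac{2R(x)}{x-1}.$$

Substitution in (4.4) gives the four branches of tab. 1 and their conjugates $(-n,-\omega)$, each with multiplicity four.

**Table 1.** Fermionic modes of the $su(2)$ string for $1<|x|<\infty$.

| $n(x)$ | range | $\omega$ |
|---|---|---|
| $\frac{x}{x^2-1}\big(\kappa+R(1/x)\big)$ | $\lvert n\rvert>0$ | $\frac\kappa2+\sqrt{n^2+w^2}$ |
| $\frac{x}{x^2-1}\big(\kappa-R(1/x)\big)$ | $0<\lvert n\rvert<\frac{m^2}{2\kappa}$ | $\frac\kappa2-\sqrt{n^2+w^2}$ |
| $\frac{x}{x^2-1}\big(\kappa+R(x)\big)$ | $\lvert n\rvert>m$ | $-\frac\kappa2+\sqrt{n^2+w^2}$ |
| $\frac{x}{x^2-1}\big(\kappa-R(x)\big)$ | $\frac{m^2}{2\kappa}<\lvert n\rvert<m$ | $-\frac\kappa2+\sqrt{n^2+w^2}$ |

The 32 Killing spinors supply the endpoints $n=0$ and $|n|=m$. Altogether we get the frequencies $\pm\sqrt{n^2+w^2}\pm\kappa/2$, four times each. This is the known WS spectrum, including the constants (see eq. (4.34) of [21]).

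Both qualifications mentioned in the introduction are visible here. In the second row the poles of $\hat p_i-\tilde p_j$ at $x=\pm1$ cancel, so this pair of sheets is not among the physical polarizations of [2]. Nevertheless it carries modes as soon as $m^2>2\kappa$.

Further, when $m^2/2\kappa$ is an integer, the table misses eight of the sixteen modes at each of $n=\pm m^2/2\kappa$. By (C) they lie in $\mathcal H_1\oplus\mathcal H_{-1}$. So the maximal dimension $8+8$ allowed by (D) is attained.

### 4.3 The $sl(2)$ circular string

Now $(w_1,m_1)=(w,k)$ with $w^2=\kappa^2+k^2$, and the string moves in one plane of the sphere, with $(w_3,m_3)=(w',m)$. Put $\mu_\pm=w'\pm m$ and $\zeta=(w+k)/\kappa$. The Virasoro constraints are $\sum_{a=0,1}r_a^2(w_a\pm m_a)^2=\mu_\pm^2$.

For $y=\pm(B_0+B_1)$, equations (4.2) and (4.4) give

$$y^2=\mu_+^2z^2+2\kappa^2\zeta z+\zeta^2\mu_-^2,\qquad 2(\omega+n)=\mu_+z+y,\qquad 2(\omega-n)=\frac{\zeta\mu_-+y}{\zeta z}.$$

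It follows that

$$\big(2(\omega+n)-\zeta\mu_-\big)\big(2(\omega-n)-\mu_+/\zeta\big)=2(\kappa^2+\mu_+\mu_-).$$

The other weights are obtained by changing the sign of $\zeta$ or the common sign of $\omega$ and $n$. Thus

$$(\omega\mp\omega_*)^2=(n\mp n_*)^2+\tfrac12(\kappa^2+w'^2-m^2),\qquad n\in\mathbb Z+\tfrac{k+m}2,\tag{4.7}$$

where

$$\omega_*=\frac{ww'-km}{2\kappa},\qquad n_*=\frac{kw'-wm}{2\kappa}.$$

The constraints imply $4n_*^2=w^2-w'^2$. So (4.7) is the corrected spectrum of [1], with the constant shift determined as well.

## 5. Circular strings in $AdS_4\times\mathbb{CP}^3$

The $AdS_4$ part is described by (4.2) and (4.3) with two planes. We denote its winding number by $k$.

In $\mathbb{CP}^3$ take the homogeneous coordinates

$$Z_a=r_ae^{i(w_a\tau+m_a\sigma)},\qquad a=1,\dots,4,$$

with $\sum r_a^2=1$ and integer differences $m_a-m_c$. We fix the common phase by $\sum r_a^2w_a=\sum r_a^2m_a=0$. The equations of motion then give $w_a^2-m_a^2=\nu^2$ for $r_a\ne0$, and we assume $\nu\neq0$. Coordinates with $r_a=0$ decouple as before.

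In this gauge $gJ^{(2)}g^{-1}=dZ\,Z^\dagger-Z\,dZ^\dagger$. We split the fundamental representation into the line of $r$ and its orthogonal complement. Since $r^Td_\pm r=0$, in the rotating frame

$$d_\pm=\begin{pmatrix}0&e_\pm^T\\e_\pm&h_\pm\end{pmatrix},\qquad L_\pm=i\begin{pmatrix}0&z^{\pm1}e_\pm^T\\z^{\pm1}e_\pm&h_\pm\end{pmatrix},\tag{5.1}$$

up to a multiple of the identity which will drop out.

The relation $d_+d_-=\nu^2/4$ implies $e_+^Th_-=0$ and $h_+e_-=0$. Therefore $L_+L_-=-\nu^2/4$ for all $z$. The characteristic polynomial of $-2iL_+$ is

$$\prod_a(B-b_a)\,\Big[z^2-(z^2-1)\sum_a\frac{r_a^2B}{B-b_a}\Big],\qquad b_a=w_a+m_a .$$

So (4.2) is replaced by

$$x+\frac1x=2\sum_ar_a^2\,\frac{B+b_a}{B-b_a}.\tag{5.2}$$

The spectrum is again given by (4.3) and (4.4), summed over the two $AdS_4$ planes and the four $Z_a$. The weights are now those of $(\mathbf 4,\mathbf 6)$: the two $AdS_4$ signs are arbitrary, and the four $\mathbb{CP}^3$ signs sum to zero. The condition (4.5) becomes

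$$n\in\mathbb Z+\tfrac12\,(k+m_1+m_2-m_3-m_4).\tag{5.3}$$

The bracket equals $2m$ for the $su(2)$ string and $k+m$ for the $sl(2)$ string, which reproduces both periodicities found in [1].

For example, the $su(2)$ string has $r_a^2=\frac14$ and $b_a=\pm\frac12(w\pm m)$, so (5.2) reduces to the equation solved in section 4.2. We find the frequencies $\pm\sqrt{n^2+w^2}\pm\kappa/2$ twice each, and $\pm\sqrt{n^2+\kappa^2/4}$ four times each.

In tab. 2 of [1] the masses of these two families appear with $w$ and $\kappa$ interchanged. The assignment found here is the one that cancels the logarithmic divergence: the fermionic sum of squared masses, $4w^2+\kappa^2$, equals the bosonic one, $3\kappa^2+2(w^2-m^2)$.

## 6. Conclusions

We have shown that the algebraic curve describes the Green–Schwarz fermions around every extended closed string in $AdS_5\times S^5$ and $AdS_4\times\mathbb{CP}^3$. The values of $x+1/x$ at the fermionic poles are the eigenvalues of a self-adjoint operator. The poles are real, and their multiplicities are the orders of the zeros of $\det(M-1)$. The only other modes are those in (3.3).

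For rigid strings the frequencies are differences of quasi-energies. In $AdS_5\times S^5$ we have shown that they coincide with the energies defined by perturbing the curve. For circular strings this gives the spectrum at arbitrary spins, including the half-integer, integer and constant shifts.

The proof relies on the positivity of (2.4). It does not apply to the bosonic fluctuations, whose conserved form is indefinite and which can be unstable. We have also not discussed the choice of cutoff in the one-loop sum, which involves bosons and fermions together.

## Appendix. Modes at $x=\pm1$

Here we prove (D). It is enough to consider $u=2$. The case $u=-2$ follows by reflecting $\sigma$, exchanging the two spinors and replacing $F$ by $-F^T$.

For $u=2$ the second equation in (3.10) says that $\gamma_+\eta^1=0$ and $\gamma_-\eta^2=4\gamma_-\theta^2$. The first equation then becomes

$$\nabla_\sigma\eta^1=-F\gamma_+\eta^2,\qquad\nabla_\sigma\eta^2=F^T\left(4\gamma_+\theta^1-\gamma_-\eta^1\right).\tag{A.1}$$

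From (3.4) and $\gamma_+\eta^1=0$ we obtain

$$\partial_\sigma[\eta^2,\eta^1]=-\eta^{1\dagger}\gamma_-\eta^1-\eta^{2\dagger}\gamma_+\eta^2 .$$

Integration over the circle gives $\gamma_-\eta^1=0$ and $\gamma_+\eta^2=0$.

Thus $\eta^1$ is covariantly constant and is annihilated by $\gamma_++\gamma_-$. This matrix is invertible at some point of the slice, so $\eta^1=0$. Choosing the representative $\theta^2=\eta^2/4$, we get the first line of (3.3). Conversely, any periodic solution of that line satisfies (3.10) with $\eta=(0,4\theta^2)$.

Now suppose that the compact component of $\partial_+X$ has length $\mu\neq0$ everywhere. Its $AdS$ component is then timelike, with the same length. On $K$ the matrix $\mathcal F\gamma_+$ acts as $J_+^{(2)}$. In units of the $AdS$ radius, the eigenvalues of $J^{(2)}_+$ are $\frac{i\mu}2(1,1,-1,-1)$ on each $\mathbf 4$ that occurs in $K$, and $\frac{i\mu}2(1,1,0,0,-1,-1)$ on the $\mathbf 6$ of $\mathbb{CP}^3$.

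In both backgrounds $\mathcal F\gamma_+$ therefore has 16 non-zero eigenvalues. Since $\ker\gamma_+$ has dimension 16, it follows that

$$\ker\mathcal F\gamma_+=\ker\gamma_+,\qquad \mathbb S=\ker\gamma_+\oplus\mathrm{im}\,\mathcal F\gamma_+ .\tag{A.2}$$

In particular

$$K_2=W\oplus F^T\gamma_+\mathbb S_1,\qquad W=K_2\cap\ker\gamma_+ ,$$

where $W$ has rank $N/2-8$. Let $\pi$ be the projector on $W$ in this decomposition.

The first line of (3.3) says that $\theta^2$ is a section of $W$ with

$$\pi\nabla_\sigma\theta^2=0 .\tag{A.3}$$

By (A.2) its remaining part determines $\gamma_+\theta^1$ uniquely.

A non-zero solution of (A.3) gives a non-zero mode. Indeed, if $Q\theta=0$, then $\theta^2$ is covariantly constant and is annihilated by $\gamma_++\gamma_-$, so it vanishes. Hence $\mathcal H_1$ is isomorphic to the space of fixed vectors of the holonomy of (A.3). This matrix has size $N/2-8$, that is 8 or 4, which completes the proof.

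The assumption on the compact component cannot be dropped. For a string inside $AdS_4$ the projector $\mathcal P_{24}$ commutes with $\Gamma_A\partial_\pm X^A$. Then every $\theta^1$ in the kernel of $\mathcal P_{24}$ solves the first line of (3.3) with $\theta^2=0$, and similarly for the second line. So $\mathcal H_{\pm1}$ are infinite-dimensional. They contain the four physical fermions that the coset action is known to miss for such strings [17].
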